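\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\EL}{\mathsf E}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
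\newcommand{\gon}{\operatorname{gon}}
\newcommand{\irr}{\operatorname{irr}}

\title[The minimal degree of curves in moduli of bundles]{The minimal degree of curves in moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least theta degree of a nonconstant map from a curve of given gonality to a moduli space of semistable vector bundles on a curve. In every rank and degree the gonality is at most twice the theta degree, and in rank nine this bound is optimal for every gonality at least two. The proof takes determinants over a skew field of formal symbols and uses their first variation to construct rational functions with controlled poles. It also bounds the degree of irrationality of every subvariety of the moduli space, independently of the rank.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

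\subsection{Curves of small degree}

Throughout, $C$ is a smooth projective curve of genus $g\geq2$ over $\CC$. Let $U_C(r,d)$ be the moduli space of semistable bundles of rank $r$ and degree $d$ on $C$, and let $SU_C(r,\Lambda)$ be the locus of bundles with determinant $\Lambda$. Put $h=\gcd(r,d)$ and fix a bundle $F$ of rank $r/h$ and degree $(r(g-1)-d)/h$. The lines
\[
  \det R\Gamma(C,E\otimes F)^{-1}
\]
define an ample line bundle $\Theta$ on $U_C(r,d)$, which depends only on the class of $F$ in $K(C)$. By Drezet and Narasimhan \cite{DN89}, it restricts to the generator of the Picard group of $SU_C(r,\Lambda)$, whose canonical bundle is $\Theta^{-2h}$. The \emph{degree} of a morphism $\phi:Y\to U_C(r,d)$ from a smooth projective curve is $\deg\phi^*\Theta$.

How small this degree can be is well understood for rational curves. Hwang \cite{Hwa00} and Sun \cite{Sun05} showed that, apart from exceptions in low genus, the rational curves of least degree through a general point of $SU_C(r,\Lambda)$ are the Hecke curves, and Mok and Sun \cite{MS09} described the lines. Sun then took up the problem in genus one \cite{Sun11}. For a general $C$, he proved that the elliptic curves in the moduli space of rank two and odd degree have anticanonical degree at least six. Liu treated rank three \cite{Liu}. These arguments analyze a bundle on $C\times Y$ by means of the classification of bundles on $Y$, which is special to genus zero and one.

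In higher genus, the natural invariant to compare with the degree is the gonality $\gon(Y)$, the least degree of a nonconstant rational function on $Y$. If $\Theta^k$ is globally generated, then every nonconstant $\phi$ satisfies
\begin{equation}\label{eq:classical}
  \gon(Y)\leq k\deg\phi^*\Theta .
\end{equation}
For Jacobians one can take $k=2$, by the theorem of Lefschetz. The situation in higher rank is different. Raynaud \cite{Ray82} found semistable bundles without a theta divisor, and these are base points of $|\Theta|$. The published bounds for global generation, due to Le Potier \cite{LeP96}, Popa \cite{Pop01}, and Popa--Roth \cite{PR03}, all grow with the rank. The last of them gives \eqref{eq:classical} on $SU_C(r,\sO_C)$ with $k=\lfloor r^2/4\rfloor$. This leaves open whether curves of arbitrarily large gonality can have bounded degree as the rank increases.

\subsection{A bound independent of the rank}

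We show that they cannot, and we find the exact minimum.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro-main}
Let $C$ be a smooth projective complex curve of genus $g\geq2$.
\begin{enumerate}
\item[(i)] For all $r$ and $d$, every nonconstant morphism $\phi:Y\to U_C(r,d)$ from a smooth projective curve satisfies
\[
  \gon(Y)\leq2\deg\phi^*\Theta .
\]
\item[(ii)] For every $\gamma\geq2$, there are a curve $Y$ of gonality $\gamma$ and a morphism $Y\to SU_C(9,\sO_C)$ of degree $\lceil\gamma/2\rceil$.
\end{enumerate}
\end{theorem}

For a bundle $\sE$ on $C\times Y$ defining a nonconstant morphism to $SU_C(r,\Lambda)$, the Grothendieck--Riemann--Roch formula turns (i) into a strengthening of Bogomolov's inequality:
\[
  2rc_2(\sE)-(r-1)c_1(\sE)^2\geq h\gon(Y).
\]
The bound has the same shape as Frey's inequality for a curve over a number field with infinitely many points of a given degree \cite{Fre94}. In both cases, covers of elliptic curves account for the factor two.

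Part (i) is the one-dimensional case of the following statement.

\begin{theorem}[Theorem~\ref{thm:two-sections} and Corollary~\ref{cor:irr}]\label{thm:intro-sections}
Let $\phi:Y\to U_C(r,d)$ be a nonconstant morphism from a normal projective variety. Then
\[
  h^0(Y,\phi^*\Theta^2)\geq2 .
\]
If $\phi$ is generically finite onto its image and $\dim Y=s$, then $Y$ admits a dominant rational map to $\PP^s$ of degree at most $2^s(\phi^*\Theta)^s$.
\end{theorem}

We do not claim that these sections extend to the moduli space, so the theorem gives no information on the base locus of $|\Theta^2|$. We also do not bound the genus of a curve of given degree, and the extremal morphisms in Theorem~\ref{thm:intro-main}(ii) are multiple covers of their image when $\gamma\geq3$.

\subsection{Symbols and determinants}

We first express theta functions as determinants, as in the work of \'Alvarez-C\'onsul and King \cite{AK07}. A semistable bundle gives square matrices $A_1,\ldots,A_m$, and each tuple $X$ of complex $k\times k$ matrices gives a section
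\[
  \det A(X)=\det\Bigl(\sum_iA_i\otimes X_i\Bigr)
\]
of $\Theta^k$. We need a construction that produces $\Theta$ itself rather than a power of it; this is Proposition~\ref{prop:reduction}.

The difficulty is that these sections may vanish identically on $Y$ for all small $k$. We therefore replace the matrices $X_i$ by generic elements $u_i$ of a skew field of formal symbols, which is a deformation of a commutative field with parameter $\hbar$. The matrix $A(u)$ is invertible, and the leading coefficient of its Dieudonn\'e determinant gives a nonzero section of $\phi^*\Theta$. If its divisor $D$ moves, there is nothing more to prove. Otherwise we consider the variational derivatives of the logarithm of the determinant. Their coefficients in $\hbar$ are rational functions on $Y$ with poles along $D$. A Newton polygon controls the order of these poles, and a calculation with null Lagrangians shows that one of the coefficients is nonconstant with poles bounded by $2D$.

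Several ingredients have earlier counterparts. Skew fields of symbols were used by Makar-Limanov to solve noncommutative equations \cite{ML85}. The regularity of the leading coefficient is an analogue of the theorem of Sato and Kashiwara on determinants of differential operators \cite{SK75}. Our comparison with finite matrices is a form of Amitsur's theorem on rational identities \cite{Ami66}, and its proof uses a division algebra in the same way as the regularity lemma of Ivanyos, Qiao, and Subrahmanyam \cite{IQS17}. That a null Lagrangian is affine in its highest derivative is classical \cite{BCO81}. Finally, the passage from $\Theta^k$ to $\Theta$ and $\Theta^2$ is parallel to the saturation theorem and Fulton's conjecture, which Derksen and Weyman proved for the whole representation space of a quiver \cite{DW00,DW11}.

\subsection{Organization of the paper}

Section~2 defines the leading coefficient and the first variation of a determinant over the skew field of symbols, and compares them with determinants of finite matrices.

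In Section~3, we estimate the poles of the first variation and construct sections for an arbitrary family of linear matrices on a normal projective variety.

Section~4 applies this to vector bundles, constructs an elliptic curve of degree one in rank nine, and proves Theorem~\ref{thm:intro-main}.

\section{Symbols and determinants}

\subsection{A skew field of symbols}

Fix $m\geq1$. For a field $\kk$ containing $\CC$, let
\[
  P_\kk=\kk\bigl(u_{i,\alpha}:1\leq i\leq m,\ \alpha\in\NN^2\bigr)
\]
be the rational function field in the indicated variables, and write $u_i=u_{i,0}$. It carries commuting $\kk$-linear derivations $\partial_1,\partial_2$ with $\partial^\beta u_{i,\alpha}=u_{i,\alpha+\beta}$. The formula
\begin{equation}\label{eq:star}
  f*f'=\sum_{j\geq0}\frac{\hbar^j}{j!}\,\partial_1^jf\cdot\partial_2^jf'
\end{equation}
defines an associative product on $\sQ_\kk=P_\kk((\hbar))$, for which $\kk((\hbar))$ is central. For $a\neq0$, let $\sigma(a)\in P_\kk^\times$ be the coefficient of the lowest power of $\hbar$ in $a$. Then $\sigma$ is multiplicative, and the geometric series shows that $\sQ_\kk$ is a skew field. The same construction applies to any field of characteristic zero with two commuting derivations. Products and inverses of matrices over $\sQ_\kk$ are taken with respect to $*$.

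Give $u_{i,\alpha}$ the weight $\alpha_1$. We call $\sum a_j\hbar^j$ \emph{balanced} if each $a_j$ is homogeneous of weight $j$. The balanced elements are those fixed by the automorphisms
\[
  u_{i,\alpha}\longmapsto c^{\alpha_1}u_{i,\alpha},\qquad \hbar\longmapsto c^{-1}\hbar\qquad(c\in\CC^\times),
\]
so they form a skew subfield. It contains $\kk$ and the $u_i$.

Let $\Omega$ be the $P_\kk$-vector space with basis $v_\alpha$, $\alpha\in\NN^2$, and extend the derivations to it by $\partial^\beta v_\alpha=v_{\alpha+\beta}$. Formula~\eqref{eq:star} makes $\Omega((\hbar))$ a bimodule over $\sQ_\kk$. Define
\[
  \delta_if=\sum_\alpha\frac{\partial f}{\partial u_{i,\alpha}}v_\alpha,
  \qquad
  I\Bigl(\sum_\alpha f_\alpha v_\alpha\Bigr)=\sum_\alpha(-\partial)^\alpha f_\alpha,
\]
and apply both maps coefficientwise to series in $\hbar$. The composite $\EL_i=I\circ\delta_i$ is the Euler--Lagrange operator. Since $\delta_i$ commutes with $\partial_1$ and $\partial_2$, it is a derivation for the product $*$. The map $I$ vanishes on $\partial_1\Omega+\partial_2\Omega$. Hence, for $f\in P_\kk$ and $\eta\in\Omega$,
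\[
  I(\partial_1^jf\cdot\partial_2^j\eta)=(-1)^jI(\partial_1^j\partial_2^jf\cdot\eta)=I(\partial_1^j\eta\cdot\partial_2^jf),
\]
and therefore
\begin{equation}\label{eq:trace}
  I(f*\eta)=I(\eta*f).
\end{equation}

For $M\in\GL_n(\sQ_\kk)$, let $\sigma(M)\in P_\kk^\times$ be the image under $\sigma$ of the Dieudonn\'e determinant of $M$ \cite{Die43}. We define the \emph{first variation} of $M$ by
\[
  G_i(M)=I\bigl(\tr(\delta_iM*M^{-1})\bigr)=\sum_jG_{i,j}(M)\hbar^j,
  \qquad G_{i,j}(M)\in P_\kk .
\]

\begin{lemma}\label{lem:hom}
We have $\sigma(M*M')=\sigma(M)\sigma(M')$ and $G_i(M*M')=G_i(M)+G_i(M')$. If $M$ is triangular and $a$ is the product of its diagonal entries, then $\sigma(M)=\sigma(a)$ and $G_i(M)=G_i(a)$. If $M\in\GL_n(\kk)$, then $\sigma(M)=\det M$ and $G_i(M)=0$.
\end{lemma}

\begin{proof}
The statements about $\sigma$ are properties of the Dieudonn\'e determinant. The additivity of $G_i$ follows from the Leibniz rule and \eqref{eq:trace}. If $M$ is triangular with diagonal entries $a_l$, then $\delta_iM*M^{-1}$ is triangular with diagonal entries $\delta_ia_l*a_l^{-1}$. Finally, $\delta_i$ vanishes on $\kk$.
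\end{proof}

\subsection{Comparison with finite matrices}

For $M_0,\ldots,M_m\in\Mat_n(\kk)$ and $X=(X_1,\ldots,X_m)\in\Mat_k(\CC)^m$, write
\[
  M(X)=M_0\otimes1+\sum_iM_i\otimes X_i,\qquad M(u)=M_0+\sum_iM_iu_i .
\]

\begin{proposition}\label{prop:rank}
If $\rk M(X)>(n-1)k$ for some $k$ and some $X\in\Mat_k(\CC)^m$, then $M(u)$ is invertible over $\sQ_\kk$.
\end{proposition}

\begin{proof}
We use the following remark twice. If $R$ is a Noetherian domain and a square matrix over $R$ is injective on $R^n$, then it is invertible over the Ore skew field of $R$, and hence over every skew field containing $R$.

Let $T$ be the quantum torus over $\kk[q^{\pm1}]$, with invertible generators $a,b$ and the relation $ab=qba$. Let $\zeta$ be a primitive $k$-th root of unity and put $T_\zeta=T/(q-\zeta)$. Both rings are Noetherian domains. The ring $T_\zeta$ is free of rank $k^2$ over the central subring $Z=\kk[a^{\pm k},b^{\pm k}]$, and its fiber at $a^k=b^k=1$ is $\Mat_k(\kk)$. Lift each $X_i$ to a complex linear combination $x_i\in T$ of the monomials $b^ja^l$.

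If $M(x)$ had a nonzero kernel on $T_\zeta^n$, this kernel would contain a free right $T_\zeta$-module of rank one. As a map of free $Z$-modules, $M(x)$ would then have rank at most $(n-1)k^2$ at every point. Its rank at $a^k=b^k=1$ is $k\rk M(X)$, which is larger. Thus $M(x)$ is injective on $T_\zeta^n$. Dividing a kernel vector by a power of $q-\zeta$ shows that it is injective on $T^n$ as well.

Now let $P'=P_\kk(a,b)$ be the commutative field in which
\[
  \partial_1a=a,\qquad\partial_2b=b,\qquad\partial_2a=\partial_1b=0 .
\]
Then $a*b=e^\hbar\,b*a$ and $b^j*a^l=a^lb^j$. So $q\mapsto e^\hbar$ embeds $T$ in $P'((\hbar))$ and sends each $x_i$ into $\CC(a,b)$. By the remark, $M(x)$ is invertible over $P'((\hbar))$.

Adjoin a variable $\epsilon$ killed by $\partial_1$ and $\partial_2$, and let $R=P'[[\epsilon,\hbar]]$ with the product $*$. It is complete for the $(\epsilon,\hbar)$-adic filtration, with associated graded ring the polynomial ring $P'[\epsilon,\hbar]$. Hence it is a Noetherian domain. The matrix $M(x+\epsilon u)$ is injective modulo $\epsilon$, so it is injective on $R^n$ and invertible over $P'((\epsilon))((\hbar))$. The substitution
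\[
  u_{i,\alpha}\longmapsto\partial^\alpha x_i+\epsilon u_{i,\alpha}
\]
embeds $P_\kk$ in $P'((\epsilon))$ as a differential field. The induced embedding of $\sQ_\kk$ takes $M(u)$ to $M(x+\epsilon u)$, which proves the proposition.
\end{proof}

A \emph{linear matrix} is a tuple $A=(A_1,\ldots,A_m)\in\Mat_n(\kk)^m$, with no constant term. We call it \emph{full} if $\det A(X)\neq0$ for some $X$ of some size. In this case $A(u)$ is invertible by Proposition~\ref{prop:rank}, and we write
\[
  \sigma(A)=\sigma(A(u)),\qquad G_i(A)=G_i(A(u)).
\]
These invariants commute with extensions and $\CC$-automorphisms of $\kk$.

\begin{proposition}\label{prop:comparison}
Let $A$ and $B$ be full linear matrices of size $n$ over $\kk$.
\begin{enumerate}
\item[(i)] If $\det A(X)=\det B(X)$ for all $X$ of all sizes, then $\sigma(A)=\sigma(B)$ and $G_i(A)=G_i(B)$ for all $i$.
\item[(ii)] If $G_i(A)=G_i(B)$ for all $i$, then for every $k$ the polynomials $\det A(X)$ and $\det B(X)$ on $\Mat_k^m$ are linearly dependent over $\kk$.
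\end{enumerate}
\end{proposition}

\begin{proof}
For (i), we may assume that $\kk$ is algebraically closed. The functions $A\mapsto\det A(X)$ generate the invariants of $\SL_n\times\SL_n$ on $\Mat_n^m$ \cite{DW00,DZ01,SV01}. Hence the orbit closures of $A$ and $B$ contain the same closed orbit. Both $A$ and $B$ have a limit in this orbit along a one-parameter subgroup \cite[Theorem~1.4]{Kem78}. In suitable bases, such a limit replaces a block triangular matrix by its block diagonal part. The diagonal blocks are square because the limit is full. After evaluation at $u$, the two matrices therefore differ by a unitriangular factor. By Lemma~\ref{lem:hom}, neither this factor nor the action of $\SL_n\times\SL_n$ changes $\sigma$ or $G_i$.

For (ii), the definitions give
\[
  G_i(A)=I\bigl(v_0*\tr(A_iA(u)^{-1})\bigr)=e^{-\hbar\partial_1\partial_2}\tr\bigl(A_iA(u)^{-1}\bigr).
\]
Thus the hypothesis says that $\tr(A_iA(u)^{-1})-\tr(B_iB(u)^{-1})=0$. Put $S=(A\oplus B)^{\oplus n}$. The difference of traces has the form $c\,S(u)^{-1}b$ for a row $c$ and a column $b$ with entries in $\kk$. Its vanishing means that
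\[
  \begin{pmatrix}S(u)&b\\ c&0\end{pmatrix}
\]
is not invertible. Let $X\in\Mat_k(\CC)^m$ be a point where $S(X)$ is invertible. By Proposition~\ref{prop:rank}, the bordered matrix has the same rank at $X$ as $S(X)$, so its Schur complement vanishes at $X$. Up to sign, the entries of this $k\times k$ matrix are the logarithmic derivatives of $\det A(X)/\det B(X)$ with respect to the entries of $X_i$. Hence this ratio is independent of $X$, unless one of the two polynomials is zero.
\end{proof}

\subsection{Integrality}

Let $O$ be a discrete valuation ring with fraction field $P_\kk$, and suppose that it contains $\CC$ and is stable under $\partial_1$ and $\partial_2$. Its maximal ideal need not be stable. Then $O((\hbar))$ is a subring of $\sQ_\kk$, and every element whose leading coefficient is a unit of $O$ is invertible in this subring.

\begin{lemma}\label{lem:integral}
Let $M\in\GL_n(\sQ_\kk)$ have balanced entries in $O((\hbar))$. Then there is a nonzero balanced element $a\in O((\hbar))$ such that $\sigma(M)=\sigma(a)$ and $G_i(M)=G_i(a)$ for all $i$.
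\end{lemma}

\begin{proof}
Let $b,b'\in O((\hbar))$ be balanced, with $b'\neq0$. Write $b*b'^{-1}=q_0+q_1$, where $q_0$ consists of the terms preceding the first coefficient that is not in $O$. If there is no such coefficient, take $q_1=0$. Both summands are balanced, and
\[
  b-q_0*b'=q_1*b'
\]
lies in $O((\hbar))$. It is either zero, or its leading coefficient $\sigma(q_1)\sigma(b')$ has smaller valuation than $\sigma(b')$. The Euclidean algorithm therefore brings $M$ to triangular form by row exchanges and elementary row operations with balanced coefficients in $O((\hbar))$. By Lemma~\ref{lem:hom}, we can take for $a$ the product of the diagonal entries, with the sign given by the exchanges.
\end{proof}

\section{Linear matrices on normal varieties}

\subsection{Null Lagrangians}

The factor two in our results comes from the next lemma.

\begin{lemma}\label{lem:null}
Let $\chi=1+c_1z+\cdots+c_ez^e\in P_\kk[z]$, and suppose that $\chi\notin\kk[z]$. Write $\log\chi=\sum_{l\geq1}f_lz^l$. Then $\EL_i(f_l)\neq0$ for some $i$ and some $l\leq2e$.
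\end{lemma}

\begin{proof}
Choose $i$ such that $\chi$ depends on one of the variables $u_{i,\alpha}$, and take the largest such $\alpha$ in the lexicographic order. Denote $\partial/\partial u_{i,\alpha}$ by a prime. If $\alpha=0$, then $\EL_i(\log\chi)=\chi'/\chi$, which is nonzero and vanishes to order at most $e$ in $z$.

Suppose that $\alpha\neq0$. In the sum
\[
  \EL_i(f_l)=\sum_{\beta\leq\alpha}(-\partial)^\beta\frac{\partial f_l}{\partial u_{i,\beta}},
\]
the term indexed by $\beta$ involves $u_{i,\beta'}$ only for $\beta'\leq\alpha+\beta$. So $u_{i,2\alpha}$ occurs only for $\beta=\alpha$, where it occurs linearly with coefficient $(-1)^{|\alpha|}f_l''$. Consequently,
\[
  \frac{\partial\,\EL_i(\log\chi)}{\partial u_{i,2\alpha}}
  =(-1)^{|\alpha|}\Bigl(\frac{\chi'}{\chi}\Bigr)'
  =(-1)^{|\alpha|}\frac{\chi\chi''-\chi'^2}{\chi^2}.
\]
As a rational function of $u_{i,\alpha}$, the logarithmic derivative $\chi'/\chi$ is nonzero and vanishes at infinity. Its derivative is therefore nonzero. The numerator on the right is thus a nonzero polynomial in $z$ of degree at most $2e$, and the right-hand side vanishes to order at most $2e$.
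\end{proof}

\subsection{Poles of the first variation}

Let $Y$ be a normal projective variety with function field $K$, and put $P=P_\CC$. The base change $Y_P$ is normal, with function field $P_K$. Its local rings are localizations of rings $\sO_Y(U)\otimes P$, so they are stable under $\partial_1$, $\partial_2$, and all the $\partial/\partial u_{i,\alpha}$.

\begin{proposition}\label{prop:poles}
Let $Z\subset Y$ be a prime divisor, let $O$ be the local ring of $Y_P$ along $Z_P$, and let $a\in O((\hbar))$ be nonzero and balanced. Put $e=\ord_Z\sigma(a)$. Then either all the $G_{i,j}(a)$ are regular along $Z$, or $e\geq1$ and there is a rational number $w>0$ with the following properties.
\begin{enumerate}
\item[(i)] For $j\geq0$, the function $G_{i,j}(a)$ has a pole of order at most $j/w$ along $Z$.
\item[(ii)] Some $G_{i,j}(a)$ with $0<j\leq2ew$ has a pole along $Z$.
\end{enumerate}
\end{proposition}

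\begin{proof}
Identify the completion of $\sO_{Y,Z}$ with $\kappa[[t]]$ as a $\CC$-algebra. This embeds $O$ in $P_\kappa[[t]]$, with all the derivations acting coefficientwise in $t$. Powers of $t$ and $\hbar$ have zero first variation. After dividing by $t^e$ and by a power of $\hbar$, we may thus replace $a$ by a series
\[
  b=\sum_{j\geq0,\ l\geq-e}b_{l,j}\,t^l\hbar^j,\qquad b_{0,0}\neq0,\qquad b_{l,0}=0\ \text{ for }l<0 .
\]
Since $a$ is balanced, $b_{l,j}/b_{0,0}\in P_\kappa$ is homogeneous of weight $j$. If no negative power of $t$ occurs, then $b$ is a unit of $O((\hbar))$ and its first variation is regular along $Z$. Otherwise $e\geq1$, and we put
\[
  w=\min\{\,j/|l| : l<0,\ b_{l,j}\neq0\,\}>0 .
\]

Let $R_w$ be the set of series in the monomials $t^l\hbar^j$ with $j\geq0$ and $j+wl\geq0$, with coefficients in $P_\kappa$. It is a ring under $*$ and contains $b$. The term of $b$ of order zero in $\hbar$ is a unit of $P_\kappa[[t]]$, so the geometric series shows that $b^{-1}\in R_w$. The operators $\delta_i$ and $I$ do not change the exponents of $t$ and $\hbar$. Hence $G_i(b)\in R_w$, which is (i).

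Put $z=\hbar^w/t$. Keeping only the monomials with $j+wl=0$ defines a map $R_w\to P_\kappa[[z]]$. It is a homomorphism to the commutative power series ring, because the terms of \eqref{eq:star} involving derivatives increase $j+wl$. It is also compatible with $\delta_i$ and $I$. The image of $b$ is $b_{0,0}\chi$, where $\chi$ is a polynomial of degree at most $e$ with $\chi(0)=1$. By the choice of $w$, it has a nonzero coefficient of positive weight, so $\chi\notin\kappa[z]$. The image of $G_i(b)$ is
\[
  I(\delta_ib_{0,0}/b_{0,0})+\EL_i(\log\chi).
\]
By Lemma~\ref{lem:null}, for some $i$ this has a nonzero coefficient of $z^l$ with $1\leq l\leq2e$. Then $G_{i,wl}(b)$ has a pole of order $l$, which proves (ii).
\end{proof}

\subsection{Construction of sections}

A morphism to a moduli space may come from a family only after a finite cover. We allow for this in the statement.

\begin{theorem}\label{thm:linear}
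Let $\pi:Y'\to Y$ be a finite Galois cover of normal projective varieties, and let $L$ be a line bundle on $Y$. On an open subset of $Y'$ whose complement has codimension at least two, suppose we are given vector bundles $V,W$ of rank $n$, morphisms $A_1,\ldots,A_m:V\to W$, and an isomorphism
\[
  \det W\otimes\det V^{-1}\simeq\pi^*L .
\]
Assume that, for all $k$ and all $X\in\Mat_k(\CC)^m$, the section $\det A(X)$ is the pullback of a section $\theta_X\in H^0(Y,L^k)$. If two of the $\theta_X$ are linearly independent for some $k$, then
\[
  h^0(Y,L)\geq1\qquad\text{and}\qquad h^0(Y,L^2)\geq2 .
\]
\end{theorem}

\begin{proof}
Let $K\subset K'$ be the function fields. Choose a nonzero rational section $\lambda$ of $L$, and choose bases of the generic fibers of $V$ and $W$ which induce $\pi^*\lambda$. Then $A$ is a full linear matrix over $K'$, and $\det A(X)=\theta_X/\lambda^k$ lies in $K$. Proposition~\ref{prop:comparison}(i), applied to $A$ and its Galois conjugates, shows that $\sigma(A)$ and all the $G_{i,j}(A)$ lie in $P_K$.

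\smallskip
\noindent\textbf{Step 1. A section of $L$.}
By Lemma~\ref{lem:hom}, the rational section $\sigma(A)\lambda$ of $\pi^*L$ and the functions $G_{i,j}(A)$ can be computed in any local frames of $V$ and $W$. Let $O$ be the local ring of a prime divisor of $Y'_P$. In frames defined near this divisor, $A(u)$ has balanced entries in $O((\hbar))$. By Lemma~\ref{lem:integral}, the section $\sigma(A)\lambda$ is regular there. Since it is Galois invariant, it is a nonzero element of $H^0(Y,L)\otimes P$. Thus $h^0(Y,L)\geq1$.

If $h^0(Y,L)\geq2$, we are done. We assume from now on that $|L|$ consists of a single divisor $D$, and we write $\pi^*D=\sum e_ZZ$. The divisor of $\sigma(A)\lambda$ on $Y'_P$ is then $\sum e_ZZ_P$. Along every other prime divisor of $Y'_P$, the element $a$ of Lemma~\ref{lem:integral} is a unit of $O((\hbar))$. Hence the $G_{i,j}(A)$ have poles only along the components of $\pi^*D$.

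\smallskip
\noindent\textbf{Step 2. The first variation has a pole.}
Suppose that no $G_{i,j}(A)$ has a pole. Then all of them lie in $P$. Let $\kk$ be the fraction field of $K'\otimes_\CC K'$, and let $A^{(1)}$ and $A^{(2)}$ be the images of $A$ under the two embeddings of $K'$. They have the same first variation. By Proposition~\ref{prop:comparison}(ii), every ratio $\theta_X/\theta_{X'}$, with $X$ and $X'$ of the same size, has the same image under the two embeddings. It is therefore constant, contrary to the hypothesis.

\smallskip
\noindent\textbf{Step 3. A function with poles bounded by $2D$.}
Consider the components $Z$ of $\pi^*D$ along which some $G_{i,j}(A)$ has a pole. There is at least one by Step~2. For each of them, Lemma~\ref{lem:integral} and Proposition~\ref{prop:poles} give a number $w_Z>0$. Choose $Z$ such that $e_Zw_Z$ is minimal. There is a function $G=G_{i,j}(A)$ with $0<j\leq2e_Zw_Z$ that has a pole along $Z$. Along any of these components $Z'$, its pole has order at most
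\[
  \frac{j}{w_{Z'}}\leq\frac{2e_Zw_Z}{w_{Z'}}\leq2e_{Z'} .
\]
Since $G\in P_K$, it is an element of $H^0(Y,\sO_Y(2D))\otimes P$ that does not lie in $P$. Hence $h^0(Y,L^2)\geq2$.
\end{proof}

\section{The minimal degree}

\subsection{From vector bundles to linear matrices}

We use Faltings's criterion: for every semistable bundle $E$ on $C$, there is a nonzero bundle $F'$ with $H^*(C,E\otimes F')=0$ \cite[Theorem~I.2]{Fal93}; see also \cite{Ses93}. We have to find such bundles among the kernels of maps between multiples of two fixed bundles. For this we use a standard property of elementary modifications.

\begin{lemma}\label{lem:hecke}
Let $V$ be a vector bundle on $C$, and let $D$ be a reduced divisor whose degree is sufficiently large in terms of the bundle $\End V$. Then the kernels of the surjections $V\to\sO_D$ contain a nonempty open substack of the stack of bundles of rank $\rk V$ and determinant $(\det V)(-D)$.
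\end{lemma}

\begin{proof}
Such a kernel $V'$ is given by a hyperplane in $V_p$ for each $p\in D$. Put $S=H^0(C,\End_0V\otimes K_C)$. The number of zeros of a nonzero element of $S$ is bounded, say by $e_0$. Away from its zeros, such an element is not scalar, so it fails to preserve some hyperplane. If $\deg D\geq e_0+\dim S$, we can therefore choose the hyperplanes one at a time so that no nonzero element of $S$ preserves all of them.

Let $\ell_p$ be the kernel of $V'_p\to V_p$, and let $t$ be a local coordinate at $p$. Moving the hyperplane at $p$ gives the classes in $H^1(C,\End_0V')$ with principal part $t^{-1}\nu$, where $\nu\in\Hom(V'_p/\ell_p,\ell_p)$. An element of $H^0(C,\End_0V'\otimes K_C)$ is orthogonal to all these classes precisely when it preserves every $\ell_p$. It then extends to an element of $S$ preserving the hyperplanes, so it is zero. By Serre duality, the Kodaira--Spencer map is surjective.
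\end{proof}

\begin{proposition}\label{prop:reduction}
There are vector bundles $N',N''$ on $C$ with $[N']-[N'']=[F]$ in $K(C)$, and an integer $k\geq1$, such that every semistable bundle $E$ of rank $r$ and degree $d$ has the following properties.
\begin{enumerate}
\item[(i)] $H^1(C,E\otimes N')=H^1(C,E\otimes N'')=0$.
\item[(ii)] Some morphism $\psi:N'^{\oplus k}\to N''^{\oplus k}$ induces a bijection
\[
  H^0(C,E\otimes N')^{\oplus k}\longrightarrow H^0(C,E\otimes N'')^{\oplus k}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $H^*(C,E\otimes F')=0$, then the rank and degree of $F'$ are a positive multiple of those of $F$. The vanishing persists for $F'\otimes\xi$, with $\xi$ in a dense open subset of $\Pic^0(C)$. Every point of $\Pic^0(C)$ is a sum of two points of this subset, so a direct sum of two such bundles can have any determinant of the appropriate degree. By boundedness, and after taking further direct sums, there is thus a single $k$ such that each $E$ admits a bundle $F'$ with
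\begin{equation}\label{eq:orthogonal}
  \rk F'=k\rk F,\qquad\det F'\simeq(\det F)^k,\qquad H^*(C,E\otimes F')=0 .
\end{equation}

Choose a line bundle $H_0$ of large degree, and put $N_1=F\otimes H_0$ and $H=H_0^{\rk F}$. Then choose a line bundle $N_2$ of large degree such that $H^1(C,N_1^\vee\otimes N_2)=0$. Set
\[
  N'=N_1\oplus N_2,\qquad N''=N_2\otimes H .
\]
The class $[N']-[N'']$ has the rank and determinant of $F$, so it equals $[F]$. Property (i) holds by boundedness.

Choose $s_1,\ldots,s_k\in H^0(C,H)$ whose product has a reduced divisor $D$. The diagonal map
\[
  s=(s_1,\ldots,s_k):N_2^{\oplus k}\longrightarrow N''^{\oplus k}
\]
has cokernel isomorphic to $\sO_D$. Apply Lemma~\ref{lem:hecke} to $V=N_1^{\oplus k}$, noting that $\End V$ does not depend on $H_0$ and that $(\det V)(-D)\simeq(\det F)^k$. The stack of bundles with given rank and determinant is irreducible. Hence, for each $E$, some surjection $V\to\sO_D$ has a kernel $F'$ satisfying \eqref{eq:orthogonal}. By the choice of $N_2$, this surjection lifts to a map $V\to N''^{\oplus k}$. Together with $s$, the lift defines a surjection $\psi:N'^{\oplus k}\to N''^{\oplus k}$ with kernel $F'$. This proves (ii).
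\end{proof}

\begin{theorem}\label{thm:two-sections}
Let $\phi:Y\to U_C(r,d)$ be a nonconstant morphism from a normal projective variety. Then $h^0(Y,\phi^*\Theta)\geq1$ and $h^0(Y,\phi^*\Theta^2)\geq2$.
\end{theorem}

\begin{proof}
For a family $\sE$ of semistable bundles over a scheme $S$, with projection $p:C\times S\to S$, put
\[
  V=p_*(\sE\otimes N'),\qquad W=p_*(\sE\otimes N'').
\]
By Proposition~\ref{prop:reduction}, these are vector bundles of the same rank, and $\det W\otimes\det V^{-1}$ is the pullback of $\Theta$, functorially in the family. A basis of $\Hom(N',N'')$ gives morphisms $A_1,\ldots,A_m:V\to W$. The sections $\det A(X)$ are functorial as well, so they descend to sections of the powers of $\Theta$ on the good quotient $U_C(r,d)$. By Proposition~\ref{prop:reduction}(ii), those of size $k$ have no common zero. Since $\Theta$ is ample and $\phi$ is nonconstant, their pullbacks to $Y$ span a space of dimension at least two.

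Over a finite Galois extension $K'$ of the function field of $Y$, the generic point of $\phi$ is represented by a semistable bundle. Let $Y'$ be the normalization of $Y$ in $K'$. The bundle spreads out to a family over an open subset of $Y'$. By Langton's theorem \cite{Lan75}, this family extends, with semistable fibers, across the generic points of the finitely many remaining divisors. We obtain a family over an open subset whose complement has codimension at least two, and its classifying map is the composite $Y'\to Y\to U_C(r,d)$. Theorem~\ref{thm:linear} now applies with $L=\phi^*\Theta$.
\end{proof}

Write $\irr(Y)$ for the least degree of a dominant rational map from $Y$ to $\PP^{\dim Y}$.

\begin{corollary}\label{cor:irr}
Let $Y$ be a projective variety of dimension $s$, and let $\phi:Y\to U_C(r,d)$ be generically finite onto its image. Then
\[
  \irr(Y)\leq2^s(\phi^*\Theta)^s .
\]
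\end{corollary}

\begin{proof}
We choose algebraically independent functions $f_1,\ldots,f_s\in\CC(Y)$ successively. Given $f_1,\ldots,f_j$, let $k_j$ be the algebraic closure of $\CC(f_1,\ldots,f_j)$ in $\CC(Y)$. Let $Y_j$ be the normalization of the closure of the generic fiber in $Y_{k_j}$. It is a geometrically integral normal projective variety over $k_j$, with function field $\CC(Y)$. Put
\[
  e_j=[k_j:\CC(f_1,\ldots,f_j)]\cdot\bigl(\Theta^{s-j}\cdot Y_j\bigr).
\]
For $j<s$, the map from $Y_j$ to the moduli space is nonconstant. Theorem~\ref{thm:two-sections} applies over the algebraic closure of $k_j$, which is isomorphic to $\CC$. By flat base change, $\Theta^2$ has two independent sections on $Y_j$, and we take their ratio for $f_{j+1}$. The generic member of this pencil is the sum of the closure of the generic fiber of $f_{j+1}$ and an effective divisor. Since $\Theta$ is nef on $Y_j$, we get $e_{j+1}\leq2e_j$. Finally, $e_0=(\phi^*\Theta)^s$ and $e_s=[\CC(Y):\CC(f_1,\ldots,f_s)]$.
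\end{proof}

\subsection{An elliptic curve of degree one}

The family below is obtained from a plane cubic by the Fourier--Mukai transform \cite{Muk81}. The semistability of its special member comes from the familiar fact that the generic skew-symmetric $3\times3$ matrix becomes invertible when its entries do not commute.

Fix distinct points $x,y\in C$. Let $F'$ be a bundle of slope $g-1$, and let $p\neq x,y$ be a point such that $F'(p-x)$ and $F'(p-y)$ have no cohomology. Evaluation identifies $H^0(C,F'(p))$ with both $F'_y$ and $F'_x$, and so defines an isomorphism
\[
  X_p:F'_y\longrightarrow F'_x .
\]
For three such points $p_1,p_2,p_3$, write $X_i=X_{p_i}$ and $R_i=X_3X_i^{-1}\in\End(F'_x)$.

\begin{lemma}\label{lem:points}
The points $p_1,p_2,p_3$ can be chosen so that the following hold.
\begin{enumerate}
\item[(i)] For line bundles $F'$, the rational map $(R_1,R_2):\Pic^{g-1}(C)\dashrightarrow\CC^2$ is dominant.
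\item[(ii)] For some $F'$ of rank two, the commutator $[R_1,R_2]$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p_3$, and let $F'$ be a general line bundle of degree $g-1$. The unique effective divisors in $|K_C\otimes F'^{-1}(x)|$ and $|K_C\otimes F'^{-1}(y)|$ are reduced and disjoint, and they avoid $x$, $y$, and $p_3$. By Serre duality, away from $x$ and $y$ they are the sets of zeros and of poles of the rational function $p\mapsto X_p/X_{p_3}$. This function therefore determines $F'$. Hence, as $p$ varies, the functions $X_p/X_{p_3}$ on $\Pic^{g-1}(C)$ generate a field of transcendence degree $g\geq2$. Two of them are algebraically independent, which gives (i).

Choose a line bundle $F_0$ at which the map in (i) is a submersion. On a versal deformation of $F_0^{\oplus2}$, trivialized along $x$, the pair $(R_1,R_2)$ is a map to $\Mat_2(\CC)^2$. Its differential
\[
  \Mat_2(\CC)\otimes H^1(C,\sO_C)\longrightarrow\Mat_2(\CC)\otimes\CC^2
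\]
is the identity tensored with the differential in rank one. Indeed, this holds on $M\otimes\eta$ when $M$ is diagonalizable, since the deformation is then a direct sum of line bundles, and such elements span. So the map is dominant. This gives (ii), because two general $2\times2$ matrices have an invertible commutator.
\end{proof}

\begin{proposition}\label{prop:elliptic}
Every elliptic curve $B$ admits a morphism of degree one to $SU_C(9,\sO_C)$.
\end{proposition}

\begin{proof}
Embed $B$ as a cubic in $\PP^2$, with coordinates $n_1,n_2,n_3$, and put $N=\sO_B(1)$. For $\xi\in\Pic^0(B)\simeq B$, let
\[
  V_\xi=H^0(B,N\otimes\xi),\qquad W_\xi=H^0(B,N^2\otimes\xi).
\]
Using the normalized Poincar\'e bundle, these spaces form vector bundles $V$ and $W$ of ranks $3$ and $6$ on $\Pic^0(B)$. Both have degree $-1$, by Grothendieck--Riemann--Roch. Choose $p_1,p_2,p_3$ as in Lemma~\ref{lem:points}, and let $E_\xi$ be the kernel of
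\begin{equation}\label{eq:family}
\begin{split}
  \bigoplus_{i=1}^3V_\xi\otimes\sO_C(p_i)&\longrightarrow(V_\xi\otimes\CC_y)\oplus(W_\xi\otimes\CC_x),\\
  (v_1,v_2,v_3)&\longmapsto\Bigl(\sum_iv_i(y),\ \sum_in_iv_i(x)\Bigr).
\end{split}
\end{equation}
The multiplication $H^0(B,N)\otimes V_\xi\to W_\xi$ is surjective \cite[Theorem~6]{Mum70}, and hence so is \eqref{eq:family}. Thus the $E_\xi$ form a family of bundles of rank $9$ and degree $0$ with constant determinant.

We check that every $E_\xi$ is semistable. It suffices to find a bundle $F'$ of slope $g-1$ with $H^0(C,E_\xi\otimes F')=0$. If the $X_i$ are defined for $F'$, then
\begin{equation}\label{eq:sections}
  H^0(C,E_\xi\otimes F')=\Bigl\{(v_i)\in(V_\xi\otimes F'_y)^{\oplus3}:\ \sum_iv_i=0,\ \sum_in_iX_iv_i=0\Bigr\}.
\end{equation}
By Lemma~\ref{lem:points}(i), there is a line bundle $F'$ with $[X_1^{-1}:X_2^{-1}:X_3^{-1}]\notin B$. The two equations then define a surjection $\sO_B^{\oplus3}\to\sO_B\oplus N$, whose kernel is $N^{-1}$. So \eqref{eq:sections} is $H^0(B,\xi)$, which vanishes when $\xi$ is nontrivial.

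For trivial $\xi$, take $F'$ as in Lemma~\ref{lem:points}(ii). Since $B$ lies on no conic, the second equation says that $X_iv_i=\sum_jw_{ij}n_j$, with $w_{ij}=-w_{ji}\in F'_x$. The first equation becomes $\sum_iR_iw_{ij}=0$ for $j=1,2,3$. As $R_3=1$, these equations give
\[
  w_{31}=R_2w_{12},\qquad w_{32}=-R_1w_{12},\qquad[R_1,R_2]\,w_{12}=0 .
\]
Hence \eqref{eq:sections} vanishes in this case too.

For a line bundle $F$ of degree $g-1$, the complexes $R\Gamma(C,E_\xi\otimes F)$ have class
\[
  3[V]-[V]-[W]
\]
on $\Pic^0(B)$, which has degree $-1$. The pullback of $\Theta$ therefore has degree one. Tensoring the family by a fixed line bundle of degree zero makes its determinant trivial and does not change this degree.
\end{proof}

\subsection{Curves of given gonality}

We can now prove Theorem~\ref{thm:intro-main}.

\begin{theorem}\label{thm:main}
Every nonconstant morphism $\phi:Y\to U_C(r,d)$ from a smooth projective curve satisfies $\gon(Y)\leq2\deg\phi^*\Theta$. For every $\gamma\geq2$, some curve of gonality $\gamma$ has a morphism of degree $\lceil\gamma/2\rceil$ to $SU_C(9,\sO_C)$.
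\end{theorem}

\begin{proof}
By Theorem~\ref{thm:two-sections}, the line bundle $\phi^*\Theta^2$ has two independent sections. Their ratio is a nonconstant function of degree at most $2\deg\phi^*\Theta$.

For $\gamma=2$, the second assertion is Proposition~\ref{prop:elliptic}. Let $\gamma\geq3$ and put $e=\lceil\gamma/2\rceil\geq2$. By the same proposition, it suffices to construct a cover of degree $e$ of an elliptic curve $B$ that has gonality $\gamma$. Let $N$ be a line bundle of degree $\gamma$ on $B$, and let $Y\subset B\times\PP^1$ be a general member of the very ample system $|N\boxtimes\sO(e)|$. It is a smooth connected curve of genus $1+(e-1)\gamma$, of degree $e$ over $B$ and of degree $\gamma$ over $\PP^1$. In particular, $\gon(Y)\leq\gamma$.

The fibers of $Y\to B$ define a morphism $B\to|\sO_{\PP^1}(e)|$. By Kleiman's transversality theorem, it meets the discriminant transversally at smooth points, so $Y\to B$ is simply branched. If $Y\to Y_1\to B$ is a factorization with $Y_1\neq Y$, it follows that $Y_1\to B$ is \'etale. The map $\pi_1(Y)\to\pi_1(B)$ is surjective by the Lefschetz theorem, so $Y_1=B$. Thus there is no field strictly between $\CC(B)$ and $\CC(Y)$.

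Let $f$ be a nonconstant function of degree $\gamma'$ on $Y$. If $f\in\CC(B)$, then $\gamma'\geq2e\geq\gamma$. Otherwise $f$ generates $\CC(Y)$ over $\CC(B)$, and the Castelnuovo--Severi inequality gives
\[
  1+(e-1)\gamma\leq e+(e-1)(\gamma'-1)=1+(e-1)\gamma' .
\]
In both cases $\gamma'\geq\gamma$, so $\gon(Y)=\gamma$.
\end{proof}

\begin{thebibliography}{BCO81}

\bibitem[AK07]{AK07} L. \'Alvarez-C\'onsul and A. King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. \textbf{168} (2007), 613--666.

\bibitem[Ami66]{Ami66} S. A. Amitsur, \emph{Rational identities and applications to algebra and geometry}, J. Algebra \textbf{3} (1966), 304--359.

\bibitem[BCO81]{BCO81} J. M. Ball, J. C. Currie, and P. J. Olver, \emph{Null Lagrangians, weak continuity, and variational problems of arbitrary order}, J. Funct. Anal. \textbf{41} (1981), 135--174.

\bibitem[Die43]{Die43} J. Dieudonn\'e, \emph{Les d\'eterminants sur un corps non commutatif}, Bull. Soc. Math. France \textbf{71} (1943), 27--45.

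\bibitem[DN89]{DN89} J.-M. Drezet and M. S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

\bibitem[DW00]{DW00} H. Derksen and J. Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

\bibitem[DW11]{DW11} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier \textbf{61} (2011), 1061--1131.

\bibitem[DZ01]{DZ01} M. Domokos and A. N. Zubkov, \emph{Semi-invariants of quivers as determinants}, Transform. Groups \textbf{6} (2001), 9--24.

\bibitem[Fal93]{Fal93} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem[Fre94]{Fre94} G. Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. \textbf{85} (1994), 79--83.

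\bibitem[Hwa00]{Hwa00} J.-M. Hwang, \emph{Tangent vectors to Hecke curves on the moduli space of rank 2 bundles over an algebraic curve}, Duke Math. J. \textbf{101} (2000), 179--187.

\bibitem[IQS17]{IQS17} G. Ivanyos, Y. Qiao, and K. V. Subrahmanyam, \emph{Non-commutative Edmonds' problem and matrix semi-invariants}, Comput. Complexity \textbf{26} (2017), 717--763.

\bibitem[Kem78]{Kem78} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[Lan75]{Lan75} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. (2) \textbf{101} (1975), 88--110.

\bibitem[LeP96]{LeP96} J. Le Potier, \emph{Module des fibr\'es semi-stables et fonctions th\^eta}, in Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. \textbf{179}, Dekker, 1996, 83--101.

\bibitem[Liu]{Liu} M. Liu, \emph{Elliptic curves in moduli space of stable bundles of rank 3}, preprint.

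\bibitem[ML85]{ML85} L. Makar-Limanov, \emph{Algebraically closed skew fields}, J. Algebra \textbf{93} (1985), 117--135.

\bibitem[MS09]{MS09} N. Mok and X. Sun, \emph{Remarks on lines and minimal rational curves}, Sci. China Ser. A \textbf{52} (2009), 617--630.

\bibitem[Muk81]{Muk81} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[Mum70]{Mum70} D. Mumford, \emph{Varieties defined by quadratic equations}, in Questions on algebraic varieties (C.I.M.E., Varenna, 1969), Cremonese, 1970, 29--100.

\bibitem[Pop01]{Pop01} M. Popa, \emph{Dimension estimates for Hilbert schemes and effective base point freeness on moduli spaces of vector bundles on curves}, Duke Math. J. \textbf{107} (2001), 469--495.

\bibitem[PR03]{PR03} M. Popa and M. Roth, \emph{Stable maps and Quot schemes}, Invent. Math. \textbf{152} (2003), 625--663.

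\bibitem[Ray82]{Ray82} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[Ses93]{Ses93} C. S. Seshadri, \emph{Vector bundles on curves}, in Linear algebraic groups and their representations, Contemp. Math. \textbf{153}, Amer. Math. Soc., 1993, 163--200.

\bibitem[SK75]{SK75} M. Sato and M. Kashiwara, \emph{The determinant of matrices of pseudo-differential operators}, Proc. Japan Acad. \textbf{51} (1975), 17--19.

\bibitem[Sun05]{Sun05} X. Sun, \emph{Minimal rational curves on moduli spaces of stable bundles}, Math. Ann. \textbf{331} (2005), 925--937.

\bibitem[Sun11]{Sun11} X. Sun, \emph{Elliptic curves in moduli space of stable bundles}, Pure Appl. Math. Q. \textbf{7} (2011), 1761--1783.

\bibitem[SV01]{SV01} A. Schofield and M. Van den Bergh, \emph{Semi-invariants of quivers for arbitrary dimension vectors}, Indag. Math. \textbf{12} (2001), 125--138.

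\end{thebibliography}

\end{document}
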